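\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Planar graph parameters without a degree bound]{Estimation of planar graph parameters without a degree bound by a nearly optimal number of queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the independence, vertex cover, matching and domination numbers of an $n$-vertex planar or minor-free graph of arbitrary maximum degree can be estimated to within $\eps n$ from $O(\eps^{-2}\log^8(1/\eps))$ queries to its adjacency lists. This is optimal up to the logarithm. We also estimate the distance of an image to connectedness from $O(\eps^{-2}\log^2(1/\eps))$ pixels, where the previous bound was $O(\eps^{-4})$.
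\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the number of queries needed to estimate the optimum of a combinatorial problem on a large planar graph. We prove that $O(\eps^{-2}\log^8(1/\eps))$ queries determine the independence number, the vertex cover number, the matching number, the domination number and many similar quantities up to an error $\eps n$, where $n$ is the number of vertices. The degrees are arbitrary, no embedding is given, and planarity may be replaced by the exclusion of any fixed minor. Since $\Omega(\eps^{-2})$ queries are necessary, this determines the query complexity of these problems up to logarithmic factors.

Estimates of this kind were studied for graphs of maximum degree $d$ in \cite{PR,NO}. For minor-free graphs, Hassidim, Kelner, Nguyen and Onak \cite{HKNO} obtained them from a partition oracle, which gives local access to a decomposition into small pieces with few edges between them. The cost was lowered to $(d/\eps)^{O(\log(1/\eps))}$ by Levi and Ron \cite{LR} and to $(d/\eps)^{O(1)}$, with a very large exponent, by Kumar, Seshadhri and Stolman \cite{KSS}. See \cite{LS} for a relaxed oracle of smaller polynomial cost and \cite{KLS} for recent work on the randomness required. General minor-free graphs are reduced to the case $d\approx1/\eps$ by deleting the vertices of larger degree. Under this reduction every power of $d$ becomes a power of $1/\eps$, so even a bound $d^c\eps^{-2}$ would not give the optimal exponent. A large part of our work goes into avoiding any such loss.

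We replace the partition by a family of overlapping cut-off functions, built from the Metropolis random walk, whose level sets are separated from the rest of the graph by few \emph{vertices}. Their supports are controlled through a weighted geodesic distance due to Kelner, Lee, Price and Teng \cite{KLPT}, which was applied to random walks by Lee \cite{Lee}. Different scales are combined by the multilevel Monte Carlo method \cite{Heinrich,Giles}. To keep the variance small in the presence of large degrees, we sample pairs of cut-off functions according to the flux through their boundaries. An elementary form of the multilevel argument also answers, up to logarithms, the question of Berman, Murzabulatov and Raskhodnikova \cite{BMR} on the optimal number of queries for the distance of an image to connectedness.

Section \ref{section model} describes the queries and the admissible parameters and collects the facts we need on minor-free graphs. The cut-off functions are motivated and constructed in section \ref{section walk} and rounded to sets in section \ref{section rounding}. The main theorem and its proof occupy section \ref{section main}, and section \ref{section extensions} contains some complements. Images are treated in section \ref{section images}. An estimate for the escape probability of the random walk is deferred to the appendix.

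\section{Estimation by Local Densities}

\subsection{The query model}\label{section model}

Let $G$ be a simple graph on a set $V$ of $n$ vertices. In one \emph{query}, an algorithm may draw a uniformly random vertex, ask for the degree of a vertex, or ask for the $i$-th neighbour of a vertex. The neighbours are listed in an arbitrary order. For functions on $V$ we write
\[
f(A)=\sum_{v\in A}f(v),\qquad \ip fg=\sum_{v\in V}f(v)g(v),\qquad \|f\|=\sum_{v\in V}|f(v)|.
\]
For $D\subset V$ we let $\overline D$ consist of $D$ and its neighbours, and we put $\vol(D)=\sum_{v\in D}(1+\deg v)$, so that $|\overline D|\leq\vol(D)$. To \emph{explore} $D$ means to read the adjacency lists of its vertices and the degrees of all vertices in $\overline D$. This takes at most $2\vol(D)$ queries.

In order to include domination, we allow some vertices of a graph to be \emph{marked}. The input $G$ has no marks. If $H$ is a marked graph and $X\subset V(H)$, then $H\ominus X$ arises by deleting $X$ and marking, in addition, all remaining neighbours of $X$.

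\begin{definition}\label{definition local}
A real function $F$ on marked graphs is \emph{$\gamma$-local} if every marked graph $H$ has a \emph{density} $f_H:V(H)\to[0,1]$ such that $f_H(V(H))=F(H)$ and
\[
\big|f_H(A)-F\big((H\ominus X)[A]\big)\big|\leq\gamma\,|X|
\]
whenever $X\subset V(H)$ and $A$ is a union of connected components of $H\ominus X$.
\end{definition}

We fix one density for each $H$. Typically it is the indicator function of an optimal solution, and the inequality says that this solution is nearly optimal on every set which is cut off by few vertices.

\begin{lemma}\label{lemma examples}
The vertex cover, independence, matching and domination numbers are $1$-local. So is the least number of vertices whose deletion leaves a graph in $\mathcal C$, for every non-empty class $\mathcal C$ which is closed under induced subgraphs and disjoint unions.
\end{lemma}

\begin{proof}
Marks are ignored except in the case of domination, where only the unmarked vertices have to be dominated. For the deletion problem and for domination, let $f_H$ be the indicator function of an optimal set $S$, and let $S_A$ be optimal for $(H\ominus X)[A]$. Then $S\cap A$ is admissible for $(H\ominus X)[A]$, and $(S\setminus A)\cup S_A\cup X$ is admissible for $H$. Hence $|S_A|\leq|S\cap A|\leq|S_A|+|X|$. Vertex cover is the deletion problem for edgeless graphs, and the independence number has the complementary density $1-f_H$.

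For matchings, let $f_H$ be $1/2$ on the vertices of a maximum matching and $0$ elsewhere. If this matching has $a$ edges inside $A$ and $b\leq|X|$ edges leaving $A$, then $f_H(A)=a+b/2$ and $a\leq F(H[A])\leq a+b$.
\end{proof}

From now on $F$ is $\gamma$-local and $G$ has no $K_h$-minor, where $h\geq3$. The letter $C$ denotes constants which depend only on $h$ and $\gamma$. We use two known properties of $G$. First, minor-free graphs have bounded average degree \cite{Mader}. By repeatedly removing a vertex of least degree, we can therefore orient the edges of $G$ so that all out-degrees are at most some $\kappa=\kappa(h)$. In particular,
\begin{equation}\label{eq hubs}
\#\{v:\deg v>R\}\leq 2\kappa n/R.
\end{equation}
Second, for a weight $\omega\geq0$ on the vertices, let $\dist_\omega$ be the geodesic distance for which an edge $uv$ has length $\omega(u)+\omega(v)$. The following result is from \cite{KLPT}. It is a rescaling of the formulation in \cite[Theorem 2.10]{Lee}, applied to each connected component.

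\begin{theorem}\label{theorem weight}
For every $K_h$-minor-free graph with $N$ vertices and every $r\geq1$ there is a weight $\omega$ with $\sum_v\omega(v)^2\leq CN/r$ such that every closed $\dist_\omega$-ball of radius $1$ has at most $r$ vertices.
\end{theorem}

Neither the orientation nor the weight is known to the algorithm.

\begin{remark}
Partitions which cut few edges are too coarse for our purpose. Replace every edge of a large square grid by $d$ paths of length two. If $\eps n$ edges are deleted, only a fraction $O(\eps)$ of the grid edges lose more than half of their paths. By the isoperimetric inequality in the grid, components with $\Omega(d\eps^{-2})$ vertices survive. For $d\approx1/\eps$, reading one of them already takes $\Omega(\eps^{-3})$ queries. Nor can we simply split the vertices of large degree into paths or trees, since doing so in the order of the adjacency lists may destroy planarity.
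\end{remark}

\subsection{The random walk model}\label{section walk}

We begin with the idea. Suppose that non-negative functions $\psi$ with small supports add up to $1$ on $V$. If $f_\psi$ is the density of the graph seen near the support of $\psi$, then $\sum_\psi\ip{f_\psi}\psi$ should be close to $F(G)$, provided that the $\psi$ vary slowly. The transition probabilities of a symmetric random walk add up to $1$ and vary slowly, but their supports are too large. We therefore split them according to the size of a region which contains the whole trajectory. Large regions are expensive, but they are needed only rarely.

Let $P$ be the Metropolis kernel, that is,
\[
P(u,v)=\frac1{\max\{\deg u,\deg v\}}\qquad\text{for adjacent }u,v,
\]
with the remaining probability placed on $P(u,u)$. It is symmetric and stochastic, and we write $L=I-P$. A step from $u$ takes at most three queries: choose a uniformly random neighbour $v$ and move there with probability $\min\{1,\deg u/\deg v\}$.

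For $0<\alpha\leq1/4$, the \emph{$\alpha$-walk} $Z_0,\dots,Z_T$ follows $P$ up to an independent time $T$ with $\mathbb P(T=t)=\alpha(1-\alpha)^t$, $t\geq0$. For the $\alpha$-walk started at $v$ and a set $D\subset V$, define
\begin{align*}
g_v^D(u)&=\mathbb P(\text{the walk stays in $D$ and ends at $u$}),\\
q_v^D(u)&=\mathbb P(\text{$u$ is the first vertex of the walk outside $D$}).
\end{align*}
Both functions can be computed once $D$ has been explored. The escape probability is $\eta_v(D)=\|q_v^D\|=1-\|g_v^D\|$. Since $P$ is symmetric, $g_v^D(u)$ is also the probability that the walk started at $u$ stays in $D$ and ends at $v$. In particular $\sum_vg_v^V=1$. Conditioning on the last step gives
\begin{equation}\label{eq resolvent}
\A g_v^D=\alpha\,(\one_{\{v\}}-q_v^D),\qquad\text{where}\quad\A=I-(1-\alpha)P=\alpha I+(1-\alpha)L.
\end{equation}

Theorem \ref{theorem weight} enters only through the next lemma, which is proved in the appendix.

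\begin{lemma}\label{lemma escape}
Let $\eta_v^*(m)=\min\{\eta_v(D):\vol(D)\leq m\}$. Then, for all $m>0$,
\[
\frac1n\sum_{v\in V}\eta_v^*(m)\leq\frac{C\log^2(m+2)}{\alpha m}.
\]
\end{lemma}

Sets which are almost as good as the minimizers can be found by a deterministic growth process, similar in spirit to the divisible sandpile \cite{LP} and to local computations of PageRank \cite{ACL}. Fix $v$ and start with $D=\emptyset$. Each vertex $u\notin D$ collects mass, in continuous time, at the rate $q_v^D(u)$. It is added to $D$ when its mass reaches $1+\deg u$. Simultaneous additions are made one by one in the order of the labels. The process ends when $\eta_v(D)=0$, and running it only requires the current set to be explored.

Put $D_0=\emptyset$ and $\eta_0=1$. If $\eta_{k-1}>0$, let $D_k$ be the first set of the process with $\eta_k:=\eta_v(D_k)\leq\eta_{k-1}/2$. Fix $M\geq1/\alpha$ and write $\Lambda=\log M$. The indices $k\geq1$ with $\eta_{k-1}>1/M$ and $\vol(D_k)\leq M$ form a possibly empty interval $1,\dots,\ell(v)$, where $\ell(v)\leq C\Lambda$. For these $k$ we define the \emph{cut-off function}
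\[
\psi=\psi_{v,k}=g_v^{D_k}-g_v^{D_{k-1}}\geq0,
\]
which is supported in $D_\psi:=D_k$. The family of all $\psi_{v,k}$, indexed by the pairs $(v,k)$, is denoted by $\PP_\alpha$. We set $\rho_\alpha=1-\sum_{\psi\in\PP_\alpha}\psi$.

\begin{lemma}\label{lemma draw}
Given $u\in V$, one can draw a random cut-off function which equals $\psi\in\PP_\alpha$ with probability $\psi(u)$. The draw fails with the remaining probability $\rho_\alpha(u)\geq0$. A draw which returns $\psi$ runs one $\alpha$-walk and explores $D_\psi$. Moreover,
\[
\|\rho_\alpha\|\leq\frac{Cn\Lambda^2}{\alpha M}\qquad\text{and}\qquad\sum_{\psi\in\PP_\alpha}\|\psi\|\vol(D_\psi)\leq\frac{Cn\Lambda^3}\alpha.
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Run the $\alpha$-walk from $u$ and let $v$ be its endpoint. Run the growth process of $v$ up to the first $k\leq\ell(v)$ for which $D_k$ contains the whole trajectory, and return $\psi_{v,k}$. If there is no such $k$, the draw fails. The pair $(v,k)$ appears with probability $g_v^{D_k}(u)-g_v^{D_{k-1}}(u)$, as required.

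{\bf Step 2.} We claim that, whenever $D_k$ is defined,
\begin{equation}\label{eq greedy}
\vol(D_k)>2m\quad\Longrightarrow\quad\eta_{k-1}<4\,\eta_v^*(m).
\end{equation}
Indeed, let $D^*$ satisfy $\eta_v(D^*)\leq\eta_{k-1}/4$. Until $D_k$ is reached, mass is collected at the total rate $\eta_v(D)>\eta_{k-1}/2$. The vertices outside $D^*$ collect at the rate $q_v^D(V\setminus D^*)\leq\eta_v(D^*)$, so at least half of all mass goes to $D^*$. But $D^*$ never collects more than $\vol(D^*)$. Hence $\vol(D_k)\leq2\vol(D^*)$, which proves \eqref{eq greedy}.

{\bf Step 3.} By the definition of $\ell(v)$ and by \eqref{eq greedy}, we have $\eta_{\ell(v)}\leq1/M+4\eta_v^*(M/2)$. Since $\|\rho_\alpha\|=\sum_v\eta_{\ell(v)}$, the first bound follows from Lemma \ref{lemma escape}. Next, $\|\psi_{v,k}\|\leq\eta_{k-1}$, and the numbers $\eta_k$ at least halve in each step. Thus \eqref{eq greedy} gives
\[
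\sum_{k=1}^{\ell(v)}\|\psi_{v,k}\|\vol(D_k)\leq2\int_0^M\sum_{k=1}^{\ell(v)}\eta_{k-1}\one_{\{\vol(D_k)>2m\}}\,dm\leq16\int_0^M\eta_v^*(m)\,dm.
\]
We sum over $v$, using $\eta_v^*\leq1$ for $m\leq1$ and Lemma \ref{lemma escape} for $m>1$.
\end{proof}

To $\psi=\psi_{v,k}$ we associate the function
\[
b_\psi=\psi+q_v^{D_{k-1}}+q_v^{D_k}+M^{-3}\one_{\overline{D_k}},
\]
which is known once $\psi$ has been drawn. The two middle terms are the fluxes into and out of $\psi$, and the last one serves to regularize a logarithm. We measure the variation of a function $g\geq0$ by
\[
e_g(v)=\sum_uP(v,u)\big(\sqrt{g(u)}-\sqrt{g(v)}\big)^2,\qquad\E(g)=\sum_ve_g(v).
\]

\begin{lemma}\label{lemma flux}
Every $\psi\in\PP_\alpha$ satisfies
\begin{equation}\label{eq b}
\|b_\psi\|\leq5\|\psi\|,\qquad|L\psi|\leq2\alpha\,b_\psi.
\end{equation}
There is a function $r_\alpha\geq0$ with $\|r_\alpha\|\leq2n/M$ such that for every $\phi\geq0$
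\begin{equation}\label{eq total flux}
\sum_{\psi\in\PP_\alpha}\ip{b_\psi}\phi\leq C\Lambda\big(\|\phi\|+\alpha^{-1}\|L\phi\|\big)+\ip{r_\alpha}\phi.
\end{equation}
Finally, for every $\psi\in\PP_\alpha$ and $\phi\geq0$,
\begin{equation}\label{eq energy}
\ip{e_\psi}\phi\leq C\Lambda\big(\alpha\ip{b_\psi}\phi+\ip\psi{|L\phi|}\big).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} We have $\|\psi\|=\eta_{k-1}-\eta_k\geq\eta_{k-1}/2>1/(2M)$. The last three terms of $b_\psi$ therefore have masses $\eta_{k-1}\leq2\|\psi\|$, $\eta_k\leq\|\psi\|$ and
\begin{equation}\label{eq regularizer}
M^{-3}|\overline{D_k}|\leq M^{-2}\leq2\|\psi\|/M\leq\|\psi\|.
\end{equation}
By \eqref{eq resolvent}, $(1-\alpha)L\psi=\alpha\,(q_v^{D_{k-1}}-q_v^{D_k}-\psi)$. This proves \eqref{eq b}.

{\bf Step 2.} The fluxes of many cut-off functions may pile up at one vertex, but their sum has a bounded potential. Indeed, \eqref{eq resolvent} shows that $\alpha q_v^D=\A(g_v^V-g_v^D)$, and the function
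\[
\zeta=\sum_{v\in V}\sum_{k=0}^{\ell(v)}\big(g_v^V-g_v^{D_k}\big)
\]
satisfies $0\leq\zeta\leq C\Lambda\sum_vg_v^V=C\Lambda$. Let $r_\alpha=M^{-3}\sum_\psi\one_{\overline{D_\psi}}$. Then $\|r_\alpha\|\leq2n/M$ by \eqref{eq regularizer}, and
\[
\sum_\psi b_\psi\leq1+2\alpha^{-1}\A\zeta+r_\alpha.
\]
Since $\ip{\A\zeta}\phi=\ip\zeta{\A\phi}\leq C\Lambda(\alpha\|\phi\|+\|L\phi\|)$, we obtain \eqref{eq total flux}.

{\bf Step 3.} For \eqref{eq energy} we use a weighted form of the entropy method for gradients of transition probabilities, see \cite{BDKY}. Let $\tau=\alpha M^{-3}\geq M^{-4}$ and
\[
\Theta(x)=(x+\tau)\log(1+x/\tau)-x.
\]
On $[0,1]$ we have $0\leq\Theta'\leq C\Lambda$ and $0\leq\Theta(x)\leq C\Lambda x$. For $s,t>0$, the inequality $\log z\geq1-1/z$ with $z=\sqrt{t/s}$ gives $t\log(t/s)-t+s\geq(\sqrt t-\sqrt s)^2$. We apply this to $s=x+\tau$ and $t=y+\tau$, and note that $|\sqrt y-\sqrt x|\leq|\sqrt t-\sqrt s|+\sqrt\tau$. It follows that
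\[
(\sqrt y-\sqrt x)^2\leq2\big[\Theta(y)-\Theta(x)-\Theta'(x)(y-x)\big]+2\tau.
\]
Averaging with respect to $P$ yields
\[
e_\psi\leq2\big[\Theta'(\psi)\,L\psi-L\Theta(\psi)\big]+2\tau\one_{\overline{D_\psi}},
\]
where both sides vanish outside $\overline{D_\psi}$. Now pair with $\phi$. The terms containing $L\psi$ and $\tau$ contribute at most $C\Lambda\alpha\ip{b_\psi}\phi$, and $|\ip{L\Theta(\psi)}\phi|=|\ip{\Theta(\psi)}{L\phi}|\leq C\Lambda\ip\psi{|L\phi|}$.
\end{proof}

\subsection{The passage to vertex separators}\label{section rounding}

At scale $R\geq1$ we disregard the vertices of degree larger than $R$ when computing densities. The random walk is not affected by this. All degrees below are taken in $G$.

Let $G_R=G\ominus\{v:\deg v>R\}$. For $D\subset V$, let $H_{R,D}$ be the graph on $\overline D\cap V(G_R)$ formed by the edges of $G_R$ which meet $D$. A vertex is marked in $H_{R,D}$ if it lies in $D$ and is marked in $G_R$. This marked graph is known once $D$ has been explored, and $H_{R,V}=G_R$. We denote its density, extended by zero to $V$, by $f_{R,D}$.

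Two such densities can be entirely different at a given vertex. The next lemma shows that their averages against a slowly varying function nevertheless agree. As in Modica's treatment of diffuse interfaces \cite{Modica}, the proof combines the co-area formula with Young's inequality.

\begin{lemma}\label{lemma compare}
For every $R\geq2$ there is a function $\theta_R\geq0$ with $\sum_v\theta_R(v)^2\leq Cn/R^2$ and the following property. If $R'\in\{R/2,R\}$ and $g\geq0$ is supported in $D\cap D'$, then
\[
\big|\ip{f_{R,D}-f_{R',D'}}g\big|\leq\ip{\theta_R}g+CR\,\E(g).
\]
\end{lemma}

\begin{proof}
Write $U=V(G_R)$, $H=H_{R,D}$ and $H'=H_{R',D'}$, and let $f,f'$ be the two densities.

{\bf Step 1.} We first compare $f$ and $f'$ on a set $A\subset D\cap D'$. Let $X=X(A)$ consist of those $v\in U$ for which at least one of the following holds:
\begin{enumerate}
\item $v$ has a neighbour $u$ with $\deg u\leq\deg v$ such that exactly one of $u,v$ lies in $A$;
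\item $v\in A$ and $\deg v>R/2$.
\end{enumerate}
Then $X\subset V(H)$, and $X$ meets every edge of $G_R$ which leaves $A$. Put $A^\circ=(A\cap U)\setminus X$. The vertices of $A^\circ$ have degree at most $R/2$, and their neighbours in $U\setminus A^\circ$ belong to $X$. Thus $A^\circ$ is a union of components of both $H\ominus X$ and $H'\ominus(X\cap V(H'))$. In both cases the marked graph induced on $A^\circ$ is $G[A^\circ]$, with exactly those vertices marked which have a neighbour in $V\setminus A^\circ$. By Definition \ref{definition local}, $f(A^\circ)$ and $f'(A^\circ)$ are within $\gamma|X|$ of the same number. Both densities take values in $[0,1]$ and vanish outside $U$, so
\[
|f(A)-f'(A)|\leq(2\gamma+1)\,|X(A)|.
\]

{\bf Step 2.} Next we integrate over the level sets $A_s=\{g>s\}$, $s>0$. Let $v\in U$, let $u$ be a neighbour with $\deg u\leq\deg v$, and put $\delta=|\sqrt{g(u)}-\sqrt{g(v)}|$. Since $P(v,u)=1/\deg v$, we have $\delta^2\leq\deg(v)\,e_g(v)$. Therefore
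\[
|g(u)-g(v)|\leq2\delta\sqrt{g(v)}+\delta^2\leq\frac{\deg v}R\,g(v)+2R\,e_g(v).
\]
The right hand side does not depend on $u$. The levels $s$ for which $v$ satisfies (1) thus lie in an interval of twice this length. The levels for which it satisfies (2) have measure at most $2\deg(v)g(v)/R$. By Step 1,
\begin{equation}\label{eq coarea}
|\ip{f-f'}g|\leq C\int_0^\infty|X(A_s)|\,ds\leq\frac CR\sum_{v\in U}\deg(v)\,g(v)+CR\,\E(g).
\end{equation}

{\bf Step 3.} It remains to remove the factor $\deg v$, for which we use the orientation from section \ref{section model}. For $v\in U$, let $\beta(v)$ be the number of edges directed from $V\setminus U$ to $v$, and set $\beta=0$ outside $U$. Then $\beta\leq R$, and $\|\beta\|\leq2\kappa^2n/R$ by \eqref{eq hubs}. Hence $\sum_v\beta(v)^2\leq2\kappa^2n$. An edge directed from $u\in U$ to $v\in U$ has $P(v,u)\geq1/R$, so
\[
g(v)\leq2g(u)+2R\,P(v,u)\big(\sqrt{g(u)}-\sqrt{g(v)}\big)^2.
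\]
We split the edges at each $v\in U$ into outgoing edges, edges arriving from $U$ and edges arriving from $V\setminus U$. As all out-degrees are at most $\kappa$, this gives
\[
\sum_{v\in U}\deg(v)\,g(v)\leq\kappa\|g\|+\big(2\kappa\|g\|+2R\,\E(g)\big)+\ip\beta g.
\]
Together with \eqref{eq coarea}, this proves the lemma with $\theta_R=C(1+\beta)/R$.
\end{proof}

\subsection{The query complexity}\label{section main}

We can now state and prove the main result.

\begin{theorem}\label{theorem main}
Let $F$ be $\gamma$-local and $h\geq3$. There is a randomized algorithm which, given $0<\eps<1/2$ and query access to a $K_h$-minor-free graph $G$ on $n$ vertices, makes at most
\[
C(h,\gamma)\,\eps^{-2}\log^8(1/\eps)
\]
queries and, with probability at least $2/3$, returns $F(G)/n$ up to an error of at most $\eps$.

For the vertex cover, independence, matching and domination numbers, every algorithm with this guarantee needs $\Omega(\eps^{-2})$ queries as $\eps\to0$.
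\end{theorem}

\begin{proof}[Proof of the lower bound.]
This is the usual reduction from a biased coin. Group the vertices into $n/2$ pairs and join each pair independently with probability $p\in\{\frac12,\frac12+6\eps\}$. As $n\to\infty$, the ratio $F(G)/n$ converges in probability to $p/2$ for vertex cover and matching, and to $1-p/2$ for independence and domination. The limits for the two values of $p$ differ by $3\eps$, so for large $n$ the algorithm identifies $p$ with probability at least $3/5$. A query reveals at most one coin and contributes $O(\eps^2)$ to the relative entropy between the two laws of the answers. The claim follows from Pinsker's inequality.
\end{proof}

\begin{proof}[Proof of the upper bound.]
{\bf Set-up and outline.} We may assume that $\eps$ is smaller than a constant depending on $h$ and $\gamma$. Let $M=\eps^{-10}$ and $\Lambda=\log M$. Let $J$ be the least integer with $2^J\geq C_0\Lambda/\eps$, where $C_0$ is chosen in Step 1. For $1\leq j\leq J$ we put
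\[
R_j=2^j,\qquad\alpha_j=4^{-j},\qquad\PP_j=\PP_{\alpha_j},\qquad\rho_j=\rho_{\alpha_j}.
\]
For small $\eps$ we have $J\leq\Lambda$, $M\geq1/\alpha_j$ and, by Lemma \ref{lemma draw},
\begin{equation}\label{eq rho}
\|\rho_j\|\leq\eps^7n.
\end{equation}
For $\psi\in\PP_j$ we abbreviate $f_\psi=f_{R_j,D_\psi}$, and we define
\[
\Phi_j=\frac1n\sum_{\psi\in\PP_j}\ip{f_\psi}\psi.
\]
We will see that $\Phi_J$ is close to $F(G)/n$. Sampling it directly would take about $\eps^{-2}$ samples of about $\eps^{-2}$ queries each. Instead we estimate every difference $\Phi_j-\Phi_{j-1}$ separately. Up to logarithms, a sample for this difference costs $4^j$ queries and has variance $4^{-j}$, so that each scale costs $\eps^{-2}$ in total.

{\bf Step 1.} We compare $\Phi_J$ with $F(G)/n$. Let $R=R_J$ and $f=f_{R,V}$. Definition \ref{definition local} and \eqref{eq hubs} give $|F(G)-F(G_R)|\leq Cn/R$. Moreover,
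\[
n\Phi_J-F(G_R)=\sum_{\psi\in\PP_J}\ip{f_\psi-f}\psi-\ip f{\rho_J}.
\]
By \eqref{eq energy} with $\phi=1$ and by \eqref{eq b}, we have $\E(\psi)\leq C\Lambda R^{-2}\|\psi\|$. Since $\sum_\psi\psi\leq1$, Lemma \ref{lemma compare} bounds the absolute value of the sum by $\|\theta_R\|+C\Lambda n/R$, and $\|\theta_R\|\leq Cn/R$ by the Cauchy--Schwarz inequality. If $C_0$ is large enough, we conclude that
\[
|\Phi_J-F(G)/n|\leq C\Lambda2^{-J}+\eps^7\leq\eps/4.
\]

{\bf Step 2.} We write the differences as sums over pairs. Put $S_1=\Phi_1$ and
\[
S_j=\frac1n\sum_{\psi\in\PP_j}\ \sum_{\psi'\in\PP_{j-1}}\ip{f_\psi-f_{\psi'}}{\psi\psi'}\qquad\text{for }2\leq j\leq J.
\]
Since $\sum\psi=1-\rho_j$ and $\sum\psi'=1-\rho_{j-1}$, it follows from \eqref{eq rho} that $S_j$ differs from $\Phi_j-\Phi_{j-1}$ by at most $2\eps^7$. Hence
\begin{equation}\label{eq bias}
\Big|\sum_{j=1}^JS_j-F(G)/n\Big|\leq\eps/2.
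\end{equation}
For $\psi\in\PP_j$ and $\psi'\in\PP_{j-1}$, define
\[
w(\psi,\psi')=\ip{b_\psi}{\psi'}+\ip{b_{\psi'}}\psi\ \geq\ 2\ip\psi{\psi'}.
\]
The discrete product rule and the symmetry of $P$ give $\E(\psi\psi')\leq2\ip{e_\psi}{\psi'}+2\ip{e_{\psi'}}\psi$. By \eqref{eq energy} and \eqref{eq b}, this is at most $C\Lambda4^{-j}w(\psi,\psi')$. With $\theta=\theta_{R_j}$, Lemma \ref{lemma compare} now yields
\begin{equation}\label{eq pair}
\big|\ip{f_\psi-f_{\psi'}}{\psi\psi'}\big|\leq\ip\theta{\psi\psi'}+C\Lambda2^{-j}\,w(\psi,\psi').
\end{equation}

{\bf Step 3.} We construct a random variable $Y_j$ with mean $S_j$ and small variance. For $j=1$, take a uniformly random vertex $u$, draw $\psi\in\PP_1$ at $u$ by Lemma \ref{lemma draw}, and let $Y_1=f_\psi(u)$. For $j\geq2$, proceed as follows.
\begin{enumerate}
\item Choose one of the families $\PP_j$, $\PP_{j-1}$ by a fair coin. Draw a cut-off function $\chi$ from it at a uniformly random vertex.
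\item Choose a vertex $u$ with probability $b_\chi(u)/(5\|\chi\|)$, which is possible by \eqref{eq b}. With the remaining probability, stop and let $Y_j=0$.
\item Draw a cut-off function $\chi'$ from the other family at $u$. Name the two functions $\psi\in\PP_j$ and $\psi'\in\PP_{j-1}$, and let
\[
Y_j=\frac{10\,\ip{f_\psi-f_{\psi'}}{\psi\psi'}}{w(\psi,\psi')}.
\]
\end{enumerate}
Whenever a draw fails, we let $Y_j=0$. Evaluating $Y_j$ takes no further queries, because $D_\psi$ and $D_{\psi'}$ have been explored.

A given member $\chi$ of the chosen family is drawn in (1) with probability $\|\chi\|/n$. The pair $(\psi,\psi')$ therefore appears with probability $w(\psi,\psi')/(10n)$, and $\Ex Y_j=S_j$. By the Cauchy--Schwarz inequality,
\[
\ip\theta{\psi\psi'}^2\leq\ip{\theta^2}{\psi\psi'}\,\ip\psi{\psi'}\leq\ip{\theta^2}{\psi\psi'}\,w(\psi,\psi').
\]
Combining this with \eqref{eq pair} and $\sum_{\psi,\psi'}\psi\psi'\leq1$, we find
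\begin{equation}\label{eq variance}
\Ex Y_j^2\leq\frac Cn\sum_v\theta(v)^2+C\Lambda^24^{-j}\leq C\Lambda^24^{-j}.
\end{equation}
The final bound also holds for $j=1$, since $0\leq Y_1\leq1$.

{\bf Step 4.} We count the queries made by the successful draws in one sample of $Y_j$, and we bound the probability of a failed draw. The walks have expected length at most $4^j$. By Lemma \ref{lemma draw}, the first draw contributes an expected volume of
\[
\frac1n\sum_\chi\|\chi\|\vol(D_\chi)\leq C\Lambda^34^j.
\]
The second draw needs more care, since its starting vertex is not uniform. Condition on the coin, and let $\alpha$ and $\alpha'$ be the parameters of the first and the second family. They differ by a factor $4$. The vertex $u$ in (2) has the sub-probability distribution $\nu=(5n)^{-1}\sum_\chi b_\chi$. By \eqref{eq b} we have $\|L\chi'\|\leq10\alpha'\|\chi'\|$. Thus \eqref{eq total flux} shows that a given $\chi'$ is drawn with probability
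\[
\ip\nu{\chi'}\leq\frac{C\Lambda\|\chi'\|+\ip{r_\alpha}{\chi'}}n.
\]
We multiply by $\vol(D_{\chi'})\leq M$ and sum over $\chi'$. By Lemma \ref{lemma draw}, the result is at most $C\Lambda^44^j+M\|r_\alpha\|/n$, and the last term is at most $2$. Altogether, the successful draws of one sample take at most $C\Lambda^44^j$ queries in expectation.

The first draw fails with probability at most $\eps^7$. The second fails with probability $\ip\nu{\rho_{\alpha'}}$. By \eqref{eq total flux}, \eqref{eq rho} and $\|L\rho_{\alpha'}\|\leq2\|\rho_{\alpha'}\|$, this is at most $C\Lambda4^J\eps^7+2/M$. For small $\eps$, a sample therefore contains a failed draw with probability at most $\eps^4$.

{\bf Step 5.} For each $j$, the algorithm averages
\[
N_j=\big\lceil C_1\Lambda^34^{-j}\eps^{-2}\big\rceil
\]
independent samples of $Y_j$, and it returns the sum of the $J$ averages. By \eqref{eq variance}, this sum has variance at most $CJ\eps^2/(C_1\Lambda)$, which is at most $\eps^2/40$ if $C_1$ is large. By Chebyshev's inequality and \eqref{eq bias}, the error exceeds $\eps$ with probability at most $1/10$.

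There are at most $C\Lambda^3\eps^{-2}$ samples, so the probability that some draw fails is at most $1/10$. The expected number of queries in all successful draws is at most
\[
\sum_{j=1}^JN_j\cdot C\Lambda^44^j\leq C\big(J\Lambda^7\eps^{-2}+\Lambda^44^J\big)\leq C_2\Lambda^8\eps^{-2}.
\]
We abort the algorithm if it is about to exceed $10\,C_2\Lambda^8\eps^{-2}$ queries. By Markov's inequality, the probability that this happens although no draw fails is at most $1/10$. The algorithm thus succeeds with probability at least $7/10$.
\end{proof}

\subsection{Extensions and remarks}\label{section extensions}

The excluded minor was used only for the orientation and for Theorem \ref{theorem weight}. Both are available in some classes which contain every graph as a minor. Recall that a graph is \emph{$k$-planar} if it has a drawing in the plane in which each edge is crossed at most $k$ times.

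\begin{theorem}
Theorem \ref{theorem main} holds for $k$-planar graphs, with a constant depending on $k$ and $\gamma$.
\end{theorem}

\begin{proof}
The class is closed under taking subgraphs and under attaching leaves, as is done in the appendix. It has bounded average degree \cite{PT}, which gives the orientation. Given a $k$-planar graph with $N$ vertices, turn its crossings into vertices. The resulting planar graph has $O_k(N)$ vertices. Let $\omega^\times$ be its weight from Theorem \ref{theorem weight}, and put
\[
\omega(v)=\omega^\times(v)+k\max\{\omega^\times(x):x\text{ is a crossing on an edge at }v\},
\]
where $\max\emptyset=0$. Then $\dist_\omega\geq\dist_{\omega^\times}$ on the original vertices. Each crossing occurs in at most four of the maxima, so $\sum\omega^2\leq8k^2\sum(\omega^\times)^2$. Thus Theorem \ref{theorem weight} holds for $k$-planar graphs.
\end{proof}

\begin{remark}
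The orientation implies that $G$ can be coloured with $2\kappa+1$ colours, so its independence number is at least $n/(2\kappa+1)$. For this parameter, Theorem \ref{theorem main} therefore gives a multiplicative $(1\pm\eps)$-approximation with the same order of queries. The theorem makes no claim about running time, since the algorithm solves the optimization problem exactly on the subgraphs it has explored.
\end{remark}

\section{Connectedness of Images}\label{section images}

An image is a set $E$ of black pixels in the square $\{1,\dots,n\}^2$, and a query reveals the colour of one pixel. Pixels are adjacent if they share a side. The distance of $E$ to connectedness is $\Delta(E)/n^2$, where $\Delta(E)$ is the least number of pixels whose colour must be changed to make the black set connected. It was shown in \cite{BMR} that this distance can be estimated to within $\eps$ by $O(\eps^{-4})$ queries and that $\Omega(\eps^{-2})$ are necessary. Optimality was left open there. Since the pixels have coordinates, dyadic squares can take the place of our cut-off functions.

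\begin{theorem}\label{theorem images}
The distance of an image to connectedness can be estimated to within $\eps$, with probability at least $2/3$, by $O(\eps^{-2}\log^2(1/\eps))$ non-adaptive queries.
\end{theorem}

\begin{proof}
{\bf Step 1.} We first localize the problem, following \cite{BMR}. Choose $s=2^J$ with $64/\eps\leq s<128/\eps$. If $n<s$, we read the whole image. Otherwise we pad it with white pixels to a square $Q_0$ whose side $N<2n$ is divisible by $s$. This does not change $\Delta(E)$, because the closest point projection onto the original square maps a connected set to a connected set which is no further from $E$.

For a square $Q$, let $\partial Q$ be its outermost layer of pixels. Let $c(Q)$ be the least number of changes in $Q$ after which every black component of $Q$ meets $\partial Q$. If $Q$ is tiled by squares $Q_i$, then
\begin{equation}\label{eq squares}
\sum_ic(Q_i)\leq c(Q)\leq\sum_ic(Q_i)+\sum_i|\partial Q_i|.
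\end{equation}
For the first inequality, restrict an optimal image for $Q$ to the $Q_i$. For the second, assemble optimal images for the $Q_i$ and colour the connected set $\bigcup_i\partial Q_i$ black. Similarly $|\Delta(E)-c(Q_0)|\leq4N$, as one sees by colouring $\partial Q_0$, or a straight path to it, black. Summing over the tiling of $Q_0$ by squares of side $s$, we get
\[
\Big|\Delta(E)-\sum_Qc(Q)\Big|\leq4N+4N^2/s\leq\eps n^2/2.
\]

{\bf Step 2.} For a dyadic square $Q$ of side $2^j$ with quarters $Q_1,\dots,Q_4$, let
\[
y(Q)=4^{-j}\Big(c(Q)-\sum_{i=1}^4c(Q_i)\Big).
\]
This number is determined by $4^j$ pixels, and $0\leq y(Q)\leq2^{3-j}$ by \eqref{eq squares}. Let $\bar y_j$ be its mean over the dyadic squares of side $2^j$ in $Q_0$. Since $c$ vanishes on single pixels, the sum from Step 1 equals $N^2\sum_{j=1}^J\bar y_j$. We estimate $\bar y_j$ from $\lceil C_3J4^{-j}\eps^{-2}\rceil$ independent uniformly random squares. The resulting estimate of $\sum_j\bar y_j$ has variance at most $64\eps^2/C_3$. For a large absolute constant $C_3$, its error is at most $\eps/8$ with probability at least $2/3$. This suffices because $N^2<4n^2$. The number of queries is $O(J^2\eps^{-2}+4^J)$.
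\end{proof}

\appendix

\section{Proof of Lemma \ref{lemma escape}}

The assertion to be proved is the following: {\em for every $m>0$ there are sets $B_v$ with $\vol(B_v)\leq m$ such that the $\alpha$-walk started at a uniformly random vertex $v$ leaves $B_v$ with probability at most $C\log^2(m+2)/(\alpha m)$.} The claim is trivial for $m<2$, so let $m\geq2$.

\begin{proof}[Proof of Lemma \ref{lemma escape}]
{\bf Step 1.} We construct a weight whose balls have small volume. Attach $1+\deg v$ new leaves to every vertex $v$. The new graph has at most $Cn$ vertices and no $K_h$-minor. By Theorem \ref{theorem weight} and scaling, it has a weight $\omega'$ with $\sum(\omega')^2\leq Cn/m$ whose balls of radius $4$ have at most $m/2$ vertices. Let $\mu(v)$ be the least number such that $\omega'\leq\mu(v)$ on at least half of the new leaves at $v$. This value is attained on one of those leaves, so the weight $\omega=\omega'+\mu$ on $V$ satisfies
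\[
\sum_{v\in V}\omega(v)^2\leq Cn/m.
\]
Let $B(v)\subset V$ be the closed $\dist_\omega$-ball of radius $2$ around $v$. If $\omega(v)>2$, then $B(v)=\{v\}$, and we put $B_v=\emptyset$. This happens for at most $Cn/m$ vertices. Otherwise we put $B_v=B(v)$. In this case every $u\in B(v)$ has $\omega(u)\leq2$, so at least half of the new leaves at $u$ are within $\dist_{\omega'}$-distance $4$ of $v$. Hence $\vol(B_v)\leq m$. In both cases $|B(v)|\leq m$.

{\bf Step 2.} We map $V$ into Euclidean space, whose norm we denote by $|\cdot|$. Let $\lambda=\log(4m)$ and $a(s)=\max\{e^{-\lambda s}-e^{-\lambda},0\}$. Define $a_u\in\mathbb R^V$ by $a_u(x)=a(\dist_\omega(u,x))$. Then $|a_u|\geq1/2$, and $a_u$ has at most $m$ non-zero coordinates. For $s\leq s'$,
\[
0\leq a(s)-a(s')\leq\lambda\,(s'-s)\,\big(a(s)+e^{-\lambda}\big)\one_{\{s<1\}}.
\]
For adjacent $u,v$, it follows that
\[
|a_u-a_v|\leq\lambda\dist_\omega(u,v)\big(|a_u|+|a_v|+e^{-\lambda}\sqrt{2m}\big)\leq3\lambda\dist_\omega(u,v)\max\{|a_u|,|a_v|\}.
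\]
The unit vectors $\Xi(u)=a_u/|a_u|$ therefore satisfy $|\Xi(u)-\Xi(v)|\leq6\lambda\,(\omega(u)+\omega(v))$ along every edge. If $u\notin B(v)$, then $a_u$ and $a_v$ have disjoint supports, so $|\Xi(u)-\Xi(v)|^2=2$.

{\bf Step 3.} Let $(Z_t)$ be the Markov chain with kernel $P$ and uniform initial distribution. It is stationary and reversible. Since $P$ is doubly stochastic,
\[
\sigma^2:=\Ex\,|\Xi(Z_1)-\Xi(Z_0)|^2\leq\frac{72\lambda^2}n\sum_{u,v}P(u,v)\big(\omega(u)^2+\omega(v)^2\big)\leq\frac{C\lambda^2}m.
\]
We now use the forward-backward martingale decomposition from \cite{NPSS}. For odd $i$, let
\[
\xi_i=\Xi(Z_{i+1})-(P\Xi)(Z_i),\qquad\xi_i'=\Xi(Z_{i-1})-(P\Xi)(Z_i).
\]
The $\xi_i$ are martingale differences for the chain, and the $\xi_i'$ are martingale differences for its time reversal. All of them have second moment at most $\sigma^2$, and
\[
\Xi(Z_{2s})-\Xi(Z_0)=\sum_{i<2s,\ i\text{ odd}}(\xi_i-\xi_i').
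\]
Doob's inequality, applied to both martingales, controls the maximum over even times up to $t$. An odd time adds a single increment, and the largest squared increment up to time $t$ has expectation at most $t\sigma^2$. Thus
\[
\Ex\max_{s\leq t}|\Xi(Z_s)-\Xi(Z_0)|^2\leq Ct\sigma^2.
\]
The lifetime $T$ is independent of the chain and has mean at most $1/\alpha$. By Step 2 and Markov's inequality, the $\alpha$-walk leaves $B(Z_0)$ with probability at most $C\lambda^2/(\alpha m)$. By Step 1, $B_{Z_0}\neq B(Z_0)$ with probability at most $C/m$. Adding the two bounds proves the lemma.
\end{proof}

\end{document}
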